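\documentclass[12pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\begin{document}
\title[$\ell$-Genocchi irregular primes in arithmetic progression]
{A short proof of the Moree--Sgobba bound for $\ell$-Genocchi irregular
primes in arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime. Moree and Sgobba gave an explicit lower bound
for the proportion of $\ell$-Genocchi irregular primes in any primitive
residue class. Most of their proof is spent on evaluating, case by case, a
series built from degrees and intersections of Kummer fields. We prove their
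theorem in full from quadratic reciprocity, Chebotarev's theorem and the
fact that $\Q(\ell^{1/q})$ is not normal for odd primes $q$. The series
comes out as a sum of four terms times one Euler product. This formula holds
for all residue classes, and the bounds in the theorem can be read off from
it.
\end{abstract}

\maketitle

\section{Introduction}
The Bernoulli numbers $B_k$ are the rational numbers given by
\[ \frac{t}{e^t-1}=\sum_{k=0}^{\infty}B_k\frac{t^k}{k!}. \]
For even $k\ge2$, the \emph{von Staudt--Clausen theorem} says that the
denominator of $B_k$ is the product of the primes $p$ with $p-1\mid k$.
Kummer's work on the Fermat equation led him to the \emph{irregular} primes,
those $p$ that divide the numerator of one of $B_2,B_4,\ldots,B_{p-3}$.
These are hard to count. Hu, Kim, Moree and Sha \cite{HKMS} observed that
the analogous problem for Genocchi numbers is more tractable, because of its
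link with Artin's primitive root conjecture.

\subsection{Counting $\ell$-Genocchi irregular primes}
Fix a prime $\ell$. Following Moree and Sgobba \cite{MSg}, we call the
integers $G_k=\ell(1-\ell^k)B_k$ the \emph{$\ell$-Genocchi numbers}. An odd
prime $p$ dividing one of $G_2,G_4,\ldots,G_{p-3}$ is
\emph{$\ell$-Genocchi irregular}. Fix also coprime positive integers $a$ and
$d$, and let $\mc P_G(d,a)(x)$ count the $\ell$-Genocchi irregular primes
$p\le x$ with $p\equiv a\bmod d$. The letters $p$ and $q$ always denote
primes.

Write $\zeta_M=e^{2\pi i/M}$ and, for $b$ coprime to $M$, let $\sigma_b$ be
the automorphism $\zeta_M\mapsto\zeta_M^b$ of $\Q(\zeta_M)$. Put
$K_n=\Q(\zeta_{2n},\ell^{1/n})$ and
\begin{equation}\label{series}
\delta_{d,a}=\sum_{n=1}^{\infty}
\frac{\varphi(d)\mu(n)c_a(n)}{[K_n(\zeta_d):\Q]},
\end{equation}
where $c_a(n)$ is $1$ or $0$ according to whether or not $\sigma_a$ is
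trivial on $\Q(\zeta_d)\cap K_n$. Further, put
\[
A=\prod_q\Big(1-\frac1{q(q-1)}\Big),\qquad
R(d,a)=\prod_{q\mid(a-1,d)}\Big(1-\frac1q\Big)
\prod_{q\mid d}\Big(1+\frac1{q^2-q-1}\Big).
\]
The main result of \cite{MSg} is its Theorem 4. We state it together with
the Euler product from \cite[Theorem 6]{MSg} to which it refers.

\begin{Thm}[Moree and Sgobba]\label{thm:main}
Let $\ell$ be an odd prime.\\
{\rm 1)} For every $\epsilon>0$ and all sufficiently large $x$,
\[ \mc P_G(d,a)(x)\ge(1-\delta_{d,a}-\epsilon)\frac{x}{\varphi(d)\log x}. \]
{\rm 2)} The number $1-\delta_{d,a}$ is positive. It is at least $1/4$,
except possibly when $4\mid d$ and $a\equiv3\bmod4$, or when $\ell\mid d$
and $\leg a\ell=-1$.\\
{\rm 3)} One has $\delta_{d,a}=A\,c(d,a)R(d,a)$, with
\[
c(d,a)=\begin{cases}
\frac12\big(3+\frac1{\ell^2-\ell-1}\big)
  &\text{if }\ell\nmid d,\ 4\nmid d;\\
1+\frac1{\ell^2-\ell-1}
  &\text{if }\ell\nmid d,\ 4\mid d,\ a\equiv1\bmod4;\\
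1 &\text{if }\ell\mid d,\ 4\nmid d,\ \leg a\ell=1;\\
2 &\text{if }4\mid d,\ a\equiv3\bmod4,
   \text{ or if }\ell\mid d,\ \leg a\ell=-1;\\
0 &\text{if }4\ell\mid d,\ a\equiv1\bmod4,\ \leg a\ell=1.
\end{cases}
\]
\end{Thm}

\subsection{A single formula for $\delta_{d,a}$}
For a set of primes $\mc S$ we denote by
\[
D(\mc S)=\lim_{x\to\infty}
\frac{\#\{p\le x:p\in\mc S,\ p\equiv a\bmod d\}}
     {\#\{p\le x:p\equiv a\bmod d\}}
\]
its relative density in the progression, if the limit exists. For odd
primes $\ell$ and $q$ we put
\[
u=D(\{p\equiv1\bmod4\}),\qquad v=D\big(\{p:\leg p\ell=1\}\big),\qquad
w_q=\frac1q\,D(\{p\equiv1\bmod q\}).
\]
By the prime number theorem for arithmetic progressions,
\begin{equation}\label{uvw}
\begin{gathered}
u=\begin{cases}
\frac12&\text{if }4\nmid d;\\
1&\text{if }4\mid d,\ a\equiv1\bmod4;\\
0&\text{if }4\mid d,\ a\equiv3\bmod4,
\end{cases}\qquad
v=\begin{cases}
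\frac12&\text{if }\ell\nmid d;\\
1&\text{if }\ell\mid d,\ \leg a\ell=1;\\
0&\text{if }\ell\mid d,\ \leg a\ell=-1,
\end{cases}\\
w_q=\begin{cases}
\frac1{q(q-1)}&\text{if }q\nmid d;\\
\frac1q&\text{if }q\mid d,\ a\equiv1\bmod q;\\
0&\text{if }q\mid d,\ a\not\equiv1\bmod q.
\end{cases}
\end{gathered}
\end{equation}

\begin{Thm}\label{thm:formula}
Let $\ell$ be an odd prime. The series \eqref{series} converges absolutely,
and
\begin{equation}\label{formula}
\delta_{d,a}=\big(1-uv-(1-u)w_\ell\big)\prod_{q\nmid2\ell}(1-w_q).
\end{equation}
\end{Thm}

The difficulty in \eqref{series} comes from the even $n$. For these $K_n$
contains $\sqrt\ell$, which also lies in a cyclotomic field, so that the
degree and $c_a(n)$ depend on how $n$, $d$ and $4\ell$ interact. We compute
neither. We view each term as the density of a set of primes, and use
quadratic reciprocity to turn the condition at $2$ into a congruence. Only
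radicals of odd order are then left, and they do not interact with
congruences. The tools are classical; Sect.\,\ref{sec:earlier} says where
they come from and compares the argument with the earlier ones.

\section{Preliminaries}
In this section $\ell$ is any prime. For squarefree $n$ we put
\[
\mc E_n=\{p\ne\ell:\ p\equiv1\bmod2n,\ \ \ell^{(p-1)/n}\equiv1\bmod p\}.
\]

\subsection{The sets $\mc E_n$: elementary observations}
\begin{Lem}\label{lem:elementary}
Let $n>1$ be squarefree. Then $\mc E_n=\bigcap_{q\mid n}\mc E_q$, and every
prime in $\mc E_n$ is $\ell$-Genocchi irregular.
\end{Lem}
\begin{proof}
An odd prime $p\ne\ell$ is in $\mc E_n$ if and only if $n$ divides the
integer $(p-1)/(2\ord_p(\ell^2))$, where $\ord_p$ is the multiplicative
order modulo $p$. This gives the first claim. If $p\in\mc E_n$, then
$k=(p-1)/n$ is even and $2\le k\le p-3$. Now $p$ divides $1-\ell^k$, and by
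the von Staudt--Clausen theorem it does not divide the denominator of $B_k$.
Hence $p\mid G_k$.
\end{proof}

\subsection{Split primes in arithmetic progression}
Our only analytic input is the following case of Chebotarev's theorem for
natural density (see, e.g., \cite{Serre}).

\begin{Thm}[Chebotarev]\label{thm:cheb}
Let $K/\Q$ be a finite Galois extension and $b$ coprime to $M$. The primes
$p\equiv b\bmod M$ that split completely in $K$ have natural density
$1/[K(\zeta_M):\Q]$ if $\sigma_b$ is trivial on $\Q(\zeta_M)\cap K$, and
density $0$ otherwise.
\end{Thm}

Indeed, the requirement is that the Frobenius of $p$ in $K(\zeta_M)$
restricts to $\sigma_b$ on $\Q(\zeta_M)$ and to the identity on $K$. There
is exactly one such automorphism in the first case and none in the second.

A prime $p\nmid2n\ell$ splits completely in $K_n$ if and only if
$p\equiv1\bmod2n$ and $\ell$ is an $n$-th power modulo $p$, that is, if and
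only if $p\in\mc E_n$. So Theorem \ref{thm:cheb} gives
$D(\mc E_n)=\varphi(d)c_a(n)/[K_n(\zeta_d):\Q]$, and the series
\eqref{series} is, term by term,
\begin{equation}\label{densityseries}
\delta_{d,a}=\sum_{n\text{ squarefree}}\mu(n)D(\mc E_n).
\end{equation}

\subsection{Power residues of odd order}
\begin{Lem}\label{lem:odd}
Let $n$ be odd and squarefree, and let $\mc C$ be the set of primes in a
finite union of residue classes. Then
\[
D(\mc C\cap\mc E_n)=\frac1n\,D(\{p\in\mc C:p\equiv1\bmod n\}).
\]
\end{Lem}
\begin{proof}
Up to finitely many exceptions, the primes $p\in\mc C$ with
$p\equiv1\bmod n$ and $p\equiv a\bmod d$ are the primes in certain primitive
classes $b\bmod M$, where $2n\mid M$ and $b\equiv1\bmod2n$. It suffices to
show that the primes of $\mc E_n$ in such a class have natural density
$1/(n\varphi(M))$.

Put $F=\Q(\zeta_M)$ and let $q\mid n$. The real field $\Q(\ell^{1/q})$ has
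prime degree $q\ge3$ and is not normal, whereas all subfields of $F$ are
normal. Hence it meets $F$ in $\Q$, and $[F(\ell^{1/q}):F]=q$. Thus
$[F(\ell^{1/n}):F]$ is divisible by every $q\mid n$, and so equals $n$. In
other words, $X^n-\ell$ is irreducible over $F$. Therefore $\sigma_b$
extends to an automorphism of $F(\ell^{1/n})=K_n(\zeta_M)$ that fixes
$\ell^{1/n}$. This extension also fixes $\zeta_{2n}$, and so is trivial on
$K_n$. Now apply Theorem \ref{thm:cheb} with $K=K_n$.
\end{proof}

\section{Irregular primes in arithmetic progression}
\subsection{The proof of Theorem \ref{thm:formula}}
\begin{proof}
By quadratic reciprocity,
\begin{equation}\label{E2}
\mc E_2=\{p:p\equiv1\bmod4,\ \leg p\ell=1\},
\end{equation}
so we may take $\mc C=\mc E_2$ in Lemma \ref{lem:odd}. We may also take for
$\mc C$ the set of all primes.

Congruence conditions to pairwise coprime moduli are independent with
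respect to $D$. Indeed, for any multiple $M$ of $d$, the density $D$ is
uniform on the primitive classes $b\bmod M$ with $b\equiv a\bmod d$, and by
the Chinese remainder theorem these form a Cartesian product over the prime
powers exactly dividing $M$.

Let $m$ be squarefree and coprime to $2\ell$, and put
$w_m=\prod_{q\mid m}w_q$. Lemmas \ref{lem:elementary} and \ref{lem:odd} now
give
\begin{equation}\label{four}
D(\mc E_m)=w_m,\quad D(\mc E_{2m})=uv\,w_m,\quad
D(\mc E_{\ell m})=w_\ell w_m,\quad D(\mc E_{2\ell m})=u\,w_\ell w_m.
\end{equation}
The factor $v$ is absent from the last identity because
$p\equiv1\bmod\ell$ already implies $\leg p\ell=1$.

Every squarefree $n$ is uniquely of one of the forms $m$, $2m$, $\ell m$,
$2\ell m$. Hence the sum of all the $D(\mc E_n)$ is at most
$4\prod_{q\nmid2\ell}(1+w_q)$, which is finite by \eqref{uvw}. Moreover, if
$P$ is the product of the primes up to $y\ge\ell$, then
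\begin{equation}\label{truncated}
\sum_{n\mid P}\mu(n)D(\mc E_n)
=(1-uv-w_\ell+uw_\ell)\prod_{q\le y,\ q\nmid2\ell}(1-w_q).
\end{equation}
As $y\to\infty$ the left-hand side tends to $\delta_{d,a}$, by
\eqref{densityseries} and absolute convergence.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
\begin{proof}
1) By inclusion and exclusion, \eqref{truncated} is the relative density of
the primes lying in none of the sets $\mc E_q$ with $q\le y$. Fix $y$ so
large that it is less than $\delta_{d,a}+\epsilon$. All other primes are
$\ell$-Genocchi irregular by Lemma \ref{lem:elementary}. The claim follows,
as the number of primes $p\le x$ with $p\equiv a\bmod d$ is asymptotic to
$x/(\varphi(d)\log x)$.

2) In \eqref{formula} the first factor is at most $1-uv$, and the product
lies strictly between $0$ and $1$. Thus $\delta_{d,a}<1$. The two
exceptional cases are exactly $u=0$ and $v=0$. Outside them $uv\ge1/4$, and
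so $\delta_{d,a}<3/4$.

3) Since $1+\frac1{q^2-q-1}$ is the inverse of $1-\frac1{q(q-1)}$, the Euler
factor of $AR(d,a)$ at an odd prime $q$ is $1-w_q$. The factor at $2$ is
$1/2$, because $a$ is odd if $d$ is even. So \eqref{formula} and \eqref{uvw}
give
\[
\frac{\delta_{d,a}}{AR(d,a)}=2(1-u)+\frac{2u(1-v)}{1-w_\ell}
=\begin{cases}
2-u+\frac{u}{\ell^2-\ell-1}&\text{if }v=\frac12;\\
2-2u&\text{if }v=1;\\
2&\text{if }v=0,
\end{cases}
\]
where we used that $w_\ell=\frac1{\ell(\ell-1)}$ if $v=\frac12$, and
$w_\ell=0$ if $v=0$. With $u=\frac12,1,0$ these are the listed values of
$c(d,a)$.
\end{proof}

\begin{Example}
Let $\ell=3$ and $d\mid12$, so that the product in \eqref{formula} equals
$12A/5$. For $(d,a)=(3,1),(3,2),(4,1),(4,3)$ the first factor is
$\frac13,1,\frac12,\frac56$, respectively. Hence
\[
\delta_{3,1}=4A/5,\qquad\delta_{3,2}=12A/5,\qquad
\delta_{4,1}=6A/5,\qquad\delta_{4,3}=2A.
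\]
The corresponding values of $1-\delta_{d,a}/\sqrt e$ round to $0.8185$,
$0.4556$, $0.7278$ and $0.5464$, matching the theoretical column of
\cite[Table 3]{MSg}.
\end{Example}

\begin{Rem}
The first factor in \eqref{formula} equals $u(1-v)+(1-u)(1-w_\ell)$. So
$\delta_{d,a}=0$ if and only if $u=v=1$, that is, if and only if all primes
of the progression lie in $\mc E_2$.
\end{Rem}

\begin{Rem}
A prime with $\ord_p(\ell^2)=(p-1)/2$ lies in no $\mc E_q$. The proof of 1)
therefore also shows that these primes have upper relative density at most
$\delta_{d,a}$, which is the unconditional estimate in
\cite[Theorem 6]{MSg}. The matching asymptotic under GRH is quoted there
from \cite[Theorem 3.1]{HKMS}. It is not part of Theorem \ref{thm:main}, and
we do not use it.
\end{Rem}

\section{Earlier work on the constant $\delta_{d,a}$}\label{sec:earlier}
The results discussed here are not needed for the proofs above, but several
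of the ideas are taken from them.

\subsection{The case $\ell=2$}
This case is due to Hu et al.\,\cite[Proposition 1.12 and
Theorem 1.13]{HKMS}. Sieving by finitely many $q$ to get an unconditional
bound is a standard step, found in Hooley \cite{Hooley} and in
\cite[Sect.\,3]{HKMS}. Series like \eqref{series}, and the meaning
\eqref{densityseries} of their terms, come from Lenstra \cite{Lenstra}.
Moree and Sha \cite{MSha} gave a short proof that the $2$-Genocchi irregular
primes have positive lower density in each primitive residue class. They use
a single set $\mc E_q$ with $q\nmid2d$, and so obtain a smaller constant.

Our argument covers $\ell=2$ as well. Then
$\mc E_2=\{p\equiv1\bmod8\}$, and \eqref{four} is replaced by
$D(\mc E_m)=w_m$ and $D(\mc E_{2m})=D(\mc E_2)w_m$ for odd squarefree $m$.
Hence part 1) of Theorem \ref{thm:main} holds with
\[ \delta_{d,a}=D(\{p\not\equiv1\bmod8\})\prod_{q>2}(1-w_q). \]
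This is the constant of Hu et al., who already noted that the first factor
is a relative density. Formula \eqref{formula} is the counterpart of their
observation for odd $\ell$.

\subsection{The case $\ell$ is odd}
Moree and Sgobba evaluate \eqref{series} twice \cite[Sect.\,6.1]{MSg}. Their
first proof determines $\Q(\zeta_d)\cap K_n$ by Kummer theory and Schinzel's
theorem on abelian binomials, and the action of $\sigma_a$ on this field by
Gauss sums. It then sums the series in seven cases, using identities for
restricted M\"obius sums from Moree \cite{Moree}. Their second proof is
shorter, but quotes Moree's evaluation \cite{Moree1,Moree} of the primitive
root density in a progression, and takes the case $a\equiv3\bmod4$ from the
first proof. Part 2) of Theorem \ref{thm:main} is then obtained from a
further analysis of six cases \cite[Proposition 7]{MSg}, which also
establishes sharpness. In the present proof of Theorem \ref{thm:main},
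Lemma \ref{lem:odd} and the line \eqref{four} take the place of this work.
The irregularity of the primes in $\mc E_2$, and their description by
congruences, already appear in \cite[Corollary 1 and Proposition 5]{MSg},
but are not used there to evaluate the series.

Lenstra, Moree and Stevenhagen \cite{LMS} have a general method for such
densities, which also avoids manipulating the series and works one prime at
a time. They describe the Galois group of the field of all radicals of a
rational number as a subgroup of index $2$ in a product of local groups,
again by Kummer theory and Schinzel's theorem. They then average a quadratic
character over each local condition. Lemma \ref{lem:odd} corresponds to the
easy, odd part of that description, and the degree computed in its proof is
well known, cf.\,\cite{Hooley}. Our point is that, after \eqref{E2}, the odd
part is all that is needed. The only dependence left is that
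$p\equiv1\bmod\ell$ implies $\leg p\ell=1$. This is the same phenomenon that
led Artin to correct his conjectural density, see Stevenhagen
\cite{Stevenhagen}.

\end{document}
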